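\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eul}{\mathrm{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

\title{Two-Coloring Hypergraphs with Bounded Intersections --\\ beyond the Radhakrishnan--Srinivasan bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-colorability of $k$-uniform hypergraphs whose maximum edge degree $\Delta$ is too large for the Lov\'asz Local Lemma. The best general result, by Radhakrishnan and Srinivasan, allows $\Delta$ of order $2^k\sqrt{k/\ln k}$. When two edges share at most $b$ vertices, the known bound is of order $k2^{k-b}$, which gives no improvement once $b\ge\log_2k$. We show that the dependence on $b$ is polynomial: $\Delta+1\le 2^kk^{1-\varepsilon}/\sqrt b$ suffices, for all $b$ simultaneously. This gains a power of $k$ over the Radhakrishnan--Srinivasan bound whenever $b\le k^{1-\delta}$. We first prove a weighted Local Lemma, which applies above the usual threshold and limits the number of violated constraints around every violated constraint. We then use it to analyze a three-phase recoloring procedure.
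\end{abstract}

\section{Introduction}

A two-coloring of the vertices of a hypergraph is \emph{proper} if every edge receives both colors. The \emph{degree} of an edge is the number of other edges that meet it. Erd\H{o}s and Lov\'asz \cite{EL} asked how large the maximum edge degree of a $k$-uniform hypergraph must be before a proper two-coloring can fail to exist. Their lower bound was the first application of the Local Lemma, and the problem has been a standard test for refinements of that lemma ever since.

Throughout the paper, $H=(V,E)$ is a finite $k$-uniform hypergraph with maximum edge degree $\Delta$, and $k$ is large. Nothing is assumed about the number of vertices or edges. For a set of edges $F$, we write $V(F)$ for their union.

\subsection{The Local Lemma and beyond}

The Local Lemma shows that $H$ is two-colorable if $2\eul(\Delta+1)\le 2^k$. Algorithmic work, starting with Beck \cite{Beck91}, often replaces the right-hand side by $2^{\alpha k}$ and tries to make $\alpha$ large. Dorobisz and Kozik \cite{DK} reached every $\alpha<1/3$ for local computation algorithms with polylogarithmic time per query. Their paper was our starting point. We consider the other end of the same scale and ask how far above $2^k$ the degree may go.

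Radhakrishnan and Srinivasan \cite{RS}, refining a recoloring argument of Beck \cite{Beck78}, proved that there is an absolute constant $c>0$ such that, for large $k$, the condition
\begin{equation}\label{eq:RS}
\Delta\le c\,2^k\sqrt{k/\ln k}
\end{equation}
implies two-colorability. Cherkashin and Kozik \cite{CK} gave a shorter proof. To our knowledge, the order of \eqref{eq:RS} has not been improved. In the other direction, Kostochka and R\"odl \cite{KR} constructed hypergraphs with $\Delta=O(k^22^k)$ that are not two-colorable and in which two edges share at most one vertex.

\subsection{Hypergraphs with bounded intersections}

A hypergraph is \emph{$b$-simple} if any two distinct edges share at most $b$ vertices. Following work of Szab\'o \cite{Szabo}, Kostochka and Kumbhat \cite{KK} showed that $\Delta\le2^kk^{1-\varepsilon}$ is enough when $b$ and $\varepsilon$ are fixed and $k$ is large. Kozik \cite{Kozik} improved the estimates, and Kozik and Shabanov \cite{KS} obtained the order $k2^k$ for $b=1$. The best bound for general $b$ is due to Akhmejanova and Shabanov \cite{AS}: for $k>k_0(b)$, a $b$-simple hypergraph is two-colorable if
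\begin{equation}\label{eq:AS}
\Delta\le(2\eul)^{-4}\,k\,2^{k-b}.
\end{equation}
The loss of $2^b$ has a natural source. Two edges with $b$ common vertices are $2^b$ times more likely to be both red than two disjoint edges are. Because of this loss, \eqref{eq:AS} would be weaker than \eqref{eq:RS} for $b\ge\log_2k$ even if it held uniformly in $b$.

\subsection{Main result}

We replace the loss of $2^b$ by $\sqrt b$, at the price of a factor $k^{\varepsilon}$.

\begin{theorem}[main result]\label{thm:main}
For every $\varepsilon>0$ there is $k_0$ such that, for all $k\ge k_0$ and all $1\le b\le k$, every $b$-simple $k$-uniform hypergraph with
\[
\Delta+1\le 2^k\,\frac{k^{1-\varepsilon}}{\sqrt b}
\]
is two-colorable.
\end{theorem}

The bound $2^kk^{1-o(1)}$, previously known for constant $b$, therefore holds for all $b=k^{o(1)}$. For $b\le k^{1-\delta}$ the exponent $1/2$ in \eqref{eq:RS} becomes $(1+\delta)/2-o(1)$. If \eqref{eq:RS} is close to the truth, then extremal hypergraphs must have edges that overlap in $k^{1-o(1)}$ vertices.

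Appendix~\ref{app:main} contains a stronger statement, Theorem~\ref{thm:technical}. It gives a power improvement over \eqref{eq:RS} when the restriction applies only to the common part of any $t+1$ edges, for an arbitrary constant $t$. It also permits large intersections, provided that they are rare.

The proof rests on a weighted Local Lemma (Theorem~\ref{thm:weighted}), which is not specific to coloring. Its symmetric form reads as follows.

\begin{corollary}\label{cor:sym}
Consider finitely many events determined by independent random variables. Suppose that each has probability at most $p$ and shares variables with at most $d$ others, and that $L=\eul p(d+1)\ge1$. Then there is an outcome in which every event that occurs shares variables with fewer than $L\ln L$ other events that occur.
\end{corollary}

For $L=1$ no event can occur, and we recover the symmetric Local Lemma. Haeupler, Saha and Srinivasan \cite{HSS} considered the range $L>1$ and bounded the overall fraction of violated events. Corollary~\ref{cor:sym} gives a bound that holds around every violated event at once.

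\subsection{Limitations}

We did not succeed in removing the assumption on intersections, so \eqref{eq:RS} is not improved for arbitrary hypergraphs. Our results are also purely existential. The proof of Theorem~\ref{thm:weighted} evaluates an independence polynomial exactly, and we claim neither a polynomial-time algorithm nor a local computation algorithm.

\section{Techniques and ideas of the proof}

This section is informal and ignores factors $k^{\varepsilon}$. Write $\Delta=K2^k$. In a uniformly random coloring, about $K$ red edges and $K$ blue edges meet a given edge. A slight bias changes both numbers and preserves their product. For $K=k/\sqrt b$ we can thus arrange to have about $k$ red edges and only $k/b$ blue ones. We repair the two colors in different ways.

Red edges are repaired first, each by turning its lowest vertex in a random order blue. The analysis, based on pairs of edges and a short window of random labels, is that of \cite{RS,CK}. In those papers the number of new blue edges has to be smaller than $1$, which forces $K\le\sqrt k$. We only need it to be smaller than the number of old blue edges, and for that $k$ red edges are affordable.

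Blue edges are repaired last, and this must create no red edge. Each blue edge turns one vertex red, chosen from a sparse set of \emph{flexible} vertices. Suppose that a blue edge meets fewer than $k/b$ other blue edges. Then most of its vertices belong to no other blue edge, and each of them is recolored with probability $O(1/k)$. The expected number of nearby edges that turn red after exactly $i$ such recolorings is then at most $k\cdot O(1)^i/i!$. This is negligible when $i$ exceeds some $\ell=O(\ln k/\ln\ln k)$. Edges that could turn red after at most $\ell$ recolorings are repaired in advance, together with the red edges, which increases the number of repairs only by a factor $k^{o(1)}$. Special treatment of almost monochromatic edges is a familiar device in recoloring arguments, see for example \cite{KK}.

The main difficulty is to guarantee that \emph{every} blue edge has few blue neighbors. Overlapping edges are strongly correlated, so the number of blue neighbors need not be concentrated. It also depends on exponentially many vertices, and the ordinary Local Lemma cannot control it. The weighted Local Lemma converts a bound on its expectation into a bound that holds everywhere, with a polylogarithmic loss. We prove that lemma by rounding one variable at a time, with Shearer's polynomial \cite{Shearer} as the potential. This rounding method is due to Harvey, Srivastava and Vondr\'ak \cite{HSV}, who used it to reprove Shearer's lemma. We add the weights and use the information that is left in the potential when the rounding ends.

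One more issue needs care. The flexible vertices of a blue edge should avoid the other blue edges, but the blue edges themselves depend on the flexible set. For this reason we fix the labels first and the flexible set afterwards. In the second step we count only configurations whose conditional expectations stay small, much as in the polynomial concentration method of Kim and Vu \cite{KV}. The weighted Local Lemma ensures that no other configurations arise.

\section{Establishing the weighted Local Lemma}

Let $(X_w)_{w\in W}$ be a finite family of independent random variables and $(A_i)_{i\in I}$ a finite family of events. Each $A_i$ comes with a nonempty \emph{support} $W_i\subseteq W$ such that $A_i$ is determined by $(X_w)_{w\in W_i}$. Supports need not be minimal. We write $i\sim j$ if $W_i\cap W_j\ne\emptyset$, and $N[i]=\{j:j\sim i\}$. Note that $i\in N[i]$.

\begin{theorem}[weighted Local Lemma]\label{thm:weighted}
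Let $\lambda_i\in(0,1]$ and $a_i>0$ satisfy
\begin{equation}\label{eq:KP}
\sum_{j\sim i}\lambda_j\Pr[A_j]\,\eul^{a_j}\le a_i\qquad\text{for all }i\in I.
\end{equation}
Then there is an outcome in which every $A_i$ that occurs satisfies
\begin{equation}\label{eq:star}
\sum_{j\sim i,\ j\ne i,\ A_j\text{ occurs}}\lambda_j<\ln(1/\lambda_i).
\end{equation}
In particular, no event with $\lambda_i=1$ occurs.
\end{theorem}

We call $\lambda_i$ the \emph{weight} of $A_i$, and $\lambda_i\Pr[A_i]\eul^{a_i}$ its \emph{cost}. Corollary~\ref{cor:sym} is the case $\lambda_i=1/L$, $a_i=1$.

\subsection{The potential}

For $q\in[0,\infty)^I$ and $U\subseteq I$, let
\[
Z_q(U)=\sum_{F}(-1)^{|F|}\prod_{i\in F}q_i,
\]
where $F$ ranges over the subsets of $U$ whose supports are pairwise disjoint. For $i\in U$ we have
\begin{equation}\label{eq:rec}
Z_q(U)=Z_q(U\setminus\{i\})-q_iZ_q(U\setminus N[i]).
\end{equation}
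Call $q$ \emph{feasible} if $Z_q(U)>0$ for all $U\subseteq I$. The next two claims are standard (see Scott and Sokal \cite{SS}), and we include their short proofs.

\begin{claim}\label{cl:start}
Under \eqref{eq:KP}, the vector $q_i=\lambda_i\Pr[A_i]$ is feasible.
\end{claim}
\begin{proof}
Put $y_i=q_i\eul^{a_i}$, so that $\prod_{j\sim i}(1+y_j)\le\eul^{a_i}$. We show by induction on $|U|$ that $Z_q(U)\ge Z_q(U\setminus\{i\})/(1+y_i)>0$ for every $i\in U$. Removing the neighbors of $i$ one at a time, the induction hypothesis gives
\[
Z_q(U\setminus N[i])\le Z_q(U\setminus\{i\})\,\frac{\eul^{a_i}}{1+y_i}.
\]
By \eqref{eq:rec}, $Z_q(U)\ge Z_q(U\setminus\{i\})\bigl(1-y_i/(1+y_i)\bigr)$, as required.
\end{proof}

\begin{claim}\label{cl:mono}
If $q$ is feasible, $U\subseteq U'\subseteq I$ and $M\subseteq I$, then
\[
\frac{Z_q(U\setminus M)}{Z_q(U)}\le\frac{Z_q(U'\setminus M)}{Z_q(U')}.
\]
\end{claim}
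\begin{proof}
We use induction on $|U'|$. The elements of $M$ can be removed one at a time, so it suffices to treat $M=\{i\}$. If $i\notin U$, the left side equals $1$ and the right side is at least $1$ by \eqref{eq:rec}. If $i\in U$, then
\[
\frac{Z_q(U)}{Z_q(U\setminus\{i\})}=1-q_i\frac{Z_q(U\setminus N[i])}{Z_q(U\setminus\{i\})}
\ge1-q_i\frac{Z_q(U'\setminus N[i])}{Z_q(U'\setminus\{i\})}=\frac{Z_q(U')}{Z_q(U'\setminus\{i\})},
\]
by the induction hypothesis for $U\setminus\{i\}\subseteq U'\setminus\{i\}$.
\end{proof}

\subsection{Rounding the variables}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We fix the variables one by one. At each moment, let $q_i$ be $\lambda_i$ times the probability of $A_i$ given the values fixed so far. We keep $q$ feasible, which it is initially by Claim~\ref{cl:start}.

Let $X_w$ be the next variable, let $C=\{i:w\in W_i\}$, and let $q'$ be the vector obtained after $X_w$ is sampled. Outside $C$ it agrees with $q$. Any two supports indexed by $C$ intersect, so for every $U\subseteq I$,
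\begin{equation}\label{eq:clique}
Z_{q'}(U)=Z_q(U\setminus C)\Bigl(1-\sum_{i\in U\cap C}q'_i\,\frac{Z_q(U\setminus N[i])}{Z_q(U\setminus C)}\Bigr).
\end{equation}
This is affine in $q'$, and $\mathbb{E}q'=q$. Hence $\mathbb{E}Z_{q'}(I)=Z_q(I)>0$, and we fix a value of $X_w$ with $Z_{q'}(I)>0$. Apply Claim~\ref{cl:mono} to $U\setminus C\subseteq I\setminus C$ with $M=N[i]\supseteq C$. It shows that the sum in \eqref{eq:clique} is largest for $U=I$, where it is less than $1$. So $q'$ is feasible.

At the end, $q_i=\lambda_i$ if $A_i$ occurs and $q_i=0$ otherwise. Suppose that $A_i$ occurs, and let $U$ be the range of summation in \eqref{eq:star}. By \eqref{eq:rec}, $0<Z_q(U\cup\{i\})=Z_q(U)-\lambda_i$. Claim~\ref{cl:mono}, applied to $\{j\}\subseteq U'$ with $M=\{j\}$, gives $Z_q(U')\le(1-q_j)Z_q(U'\setminus\{j\})$ whenever $j\in U'$. Therefore
\[
\lambda_i<Z_q(U)\le\prod_{j\in U}(1-\lambda_j)\le\exp\Bigl(-\sum_{j\in U}\lambda_j\Bigr).\qedhere
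\]
\end{proof}

\section{Main result -- coloring procedure}\label{sec:procedure}

\subsection{Parameters}

Fix $\varepsilon\in(0,1)$ and an integer $t\ge1$. Theorem~\ref{thm:main} corresponds to $t=1$. All asymptotic notation refers to $k\to\infty$ and is uniform in $b$ and $H$. Put
\[
Q=k^{-\varepsilon}(k/b)^{1/t},\qquad D=2^k\sqrt{k^{1-\varepsilon}Q}=2^kk^{1/2-\varepsilon}(k/b)^{1/(2t)}.
\]
We assume that $\Delta+1\le D$, so every edge meets at most $D$ edges, itself included. If $Q<1$, then \eqref{eq:RS} holds and $H$ is two-colorable. From now on, $1\le Q\le k^{1-\varepsilon}$. Let
\[
\tau=\frac{\ln^2k}{k},\qquad u=160\ln k,\qquad s=\frac uk,\qquad \ell=\Bigl\lceil\frac{6\ln k}{\ln\ln k}\Bigr\rceil,\qquad\beta=5t\eul^t,\qquad\gamma=\eul\beta.
\]
Define $p$ by $Dp^k=Q$. Then $k^{-1/2}\le(2p)^k\le1$. Together with $p(1-p)\le1/4$, this gives
\begin{equation}\label{eq:p}
\tfrac12-\tau\le p\le\tfrac12,\qquad D(1-p)^k\le D^24^{-k}/Q=k^{1-\varepsilon}.
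\end{equation}
By the choice of $\ell$, for every constant $C>0$,
\begin{equation}\label{eq:ell}
C^\ell=k^{o(1)},\qquad \ell!=k^{6+o(1)},\qquad u^\ell=k^{6+o(1)},\qquad\sum_{i\le\ell}\frac{u^i}{i!}\le(\ell+1)\frac{u^\ell}{\ell!}=k^{o(1)}.
\end{equation}

\subsection{The three phases}

The procedure takes a \emph{label} $x_v\in[0,1]$ for every vertex $v$. Let $B=\{v:x_v\le p\}$. It also takes a set $S\subseteq B$ of \emph{flexible} vertices.

\begin{enumerate}
\item \emph{The initial phase.} Color $B$ blue and $V\setminus B$ red.
\item \emph{The guarding phase.} An edge $e$ is \emph{threatened} if $|e\cap B|\le\ell$ and $e\cap B\subseteq S$. Its \emph{guard} is the vertex of $e\setminus B$ with the least label. Recolor all guards blue.
\item \emph{The final phase.} Let $\cM$ be the set of edges that are now entirely blue. A vertex is \emph{light} if it lies in at most $t$ edges of $\cM$. Each $f\in\cM$ picks a light vertex of $f\cap S$. Recolor all picked vertices red.
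\end{enumerate}

Guards lie outside $S$, so they stay blue. An edge $g$ can therefore end up red only if all vertices of $g\cap B$ are picked and $g\cap B$ belongs to
\[
\cJ=\{g\cap B:\ g\in E,\ |g\cap B|>\ell\}.
\]

\subsection{Choosing the labels}

Call the interval $(p,\frac12+\tau]$ the \emph{window}. Its length is at most $2\tau$. An edge $e$ is \emph{irregular} if
\begin{itemize}
\item two of its vertices have the same label, or
\item at least $k/2$ of its labels lie in the window, or
\item $|e\cap B|\le\ell$ and none of its labels lies in the window.
\end{itemize}
The following structures describe which edges may enter $\cM$, without reference to $S$.

\begin{definition}[witness]
A \emph{witness} $c$ has an edge $f_c$ and a set of vertices $T_c$ disjoint from $f_c$. It is of one of two kinds.
\begin{itemize}
\item A single edge $f$. Here $f_c=f$ and $T_c=\emptyset$. It is \emph{satisfied} if $f\subseteq B$.
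\item A tuple $(f,e,v,T)$, where $f,e$ are edges, $v\in e\cap f$, $|e\cap f|\le\ell+1$, $T\subseteq e\setminus f$ and $|T|\le\ell$. Here $f_c=f$ and $T_c=T$. It is \emph{satisfied} if $x_v$ lies in the window, $T\subseteq B$, all labels in $f$ are at most $x_v$, and all labels in $e\setminus(f\cup T)$ are at least $x_v$.
\end{itemize}
Let $\cC$ be the set of satisfied witnesses, and let $V_c=f_c\cup T_c$. A witness $c\in\cC$ is \emph{active} if $T_c\subseteq S$.
\end{definition}

\begin{proposition}\label{prop:labels}
Under the assumptions of Theorem~\ref{thm:technical}, there are labels such that:
\begin{itemize}
\item[\textup{(L1)}] no edge is irregular;
\item[\textup{(L2)}] any $t+1$ distinct edges of the form $f_c$, $c\in\cC$, have at most $b$ common vertices;
\item[\textup{(L3)}] for every $c\in\cC$, \ $\sum_{c'\in\cC:\,V_{c'}\cap V_c\ne\emptyset}s^{|T_{c'}|}\le10Q\ln^2k$;
\item[\textup{(L4)}] for every $c\in\cC$, \ $\sum_{J\in\cJ:\,J\cap V_c\ne\emptyset}(\gamma/k)^{|J|}\le k^{-2}$.
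\end{itemize}
\end{proposition}

\subsection{Choosing the flexible vertices}

\begin{proposition}\label{prop:flexible}
For labels satisfying \textup{(L1)--(L4)}, there is $S\subseteq B$ such that, for every $f\in\cM$:
\begin{itemize}
\item[\textup{(S1)}] $f\cap S$ contains at least $u/5$ light vertices;
\item[\textup{(S2)}] $\sum_J(\beta/u)^{|J|}\le1$, where $J$ ranges over the sets in $\cJ$ that meet $f$ and lie in $S\cap V(\cM)$.
\end{itemize}
\end{proposition}

Appendix~\ref{app:main} derives the main result from these two propositions. They are proved in Appendices~\ref{app:labels} and~\ref{app:flexible}.

\appendix

\section{Proof of the main result}\label{app:main}

Call a set $F$ of $t+1$ distinct edges \emph{crowded} if its members have more than $b$ common vertices. For an edge $f$, let
\[
\omega(f)=\sum_{F\ni f,\ F\text{ crowded}}2^{k-|V(F)|}.
\]
In a uniformly random coloring conditioned on $f$ being monochromatic, this is the expected number of monochromatic crowded sets that contain $f$.

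\begin{theorem}[main result -- technical statement]\label{thm:technical}
For every integer $t\ge1$ and every $\varepsilon\in(0,1)$ there is $k_0$ such that the following holds for all $k\ge k_0$ and $1\le b\le k$. A $k$-uniform hypergraph is two-colorable if
\begin{itemize}
\item[\textup{(i)}] $\Delta+1\le2^kk^{1/2-\varepsilon}(k/b)^{1/(2t)}$, and
\item[\textup{(ii)}] $\omega(f)\le\exp(-\ln^3k)$ for every edge $f$.
\end{itemize}
\end{theorem}

For $t=1$, a $b$-simple hypergraph has no crowded sets, so Theorem~\ref{thm:main} follows.

\begin{proof}
As noted in Section~\ref{sec:procedure}, we may assume $Q\ge1$. Take labels from Proposition~\ref{prop:labels} and a set $S$ from Proposition~\ref{prop:flexible}. Let each $f\in\cM$ pick a light vertex of $f\cap S$ uniformly and independently.

Consider a set $J\in\cJ$ that consists of light vertices of $S\cap V(\cM)$. No other set in $\cJ$ can be picked entirely. Let $A_J$ be the event that all vertices of $J$ are picked. Its support is the set of edges of $\cM$ that meet $J$, and there are at most $t|J|$ of them. Distinct vertices must be picked by distinct edges, so (S1) gives $\Pr[A_J]\le(5t/u)^{|J|}$.

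Take $\lambda_J=1$ and $a_J=t|J|$. The cost of $A_J$ is at most $(\beta/u)^{|J|}$. By (S2), the events whose support contains a given $f\in\cM$ have total cost at most $1$. Hence \eqref{eq:KP} holds, and Theorem~\ref{thm:weighted} gives picks for which no $A_J$ occurs.

The resulting coloring has no blue edge, since the final phase only turns vertices red and does so in every edge of $\cM$. Suppose that an edge $g$ is red. Then all of $g\cap B$ was picked, so $g\cap B\subseteq S$. Guards stay blue, so $g$ is not threatened, and thus $|g\cap B|>\ell$. But then $A_{g\cap B}$ occurs, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:labels}}\label{app:labels}

Let the labels be independent and uniform in $[0,1]$. We apply Theorem~\ref{thm:weighted} to the following events. All weights are at most $1$ for large $k$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
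event & support & weight & $a$\\\hline
edge $e$ is irregular & $e$ & $1$ & $1$\\
crowded set $F$ has all labels at most $\frac12+\tau$ & $V(F)$ & $1$ & $t+1$\\
witness $c$ is satisfied & $f$, resp.\ $f\cup e$ & $s^{|T_c|}/(10Q)$ & $1$\\
$g\cap B=J$, for $g\in E$, $J\subseteq g$, $|J|>\ell$ & $g$ & $k^3(\gamma/k)^{|J|}$ & $1$
\end{tabular}
\end{center}

\begin{claim}\label{cl:cost1}
For every edge $h$, the events whose support meets $h$ have total cost at most $1/2$.
\end{claim}
\begin{proof}
We use $D\le k2^k$ throughout.

\emph{Irregular edges.} Equal labels have probability $0$. At least $k/2$ labels lie in the window with probability at most $2^k(2\tau)^{k/2}$. The third kind of irregularity has probability at most
\[
\sum_{i\le\ell}\binom ki2^{-i}\bigl(\tfrac12-\tau\bigr)^{k-i}\le2^{-k}(k+1)^\ell\eul^{-\tau k}=2^{-k}\eul^{-(1-o(1))\ln^2k}.
\]
After multiplication by $D$, the total is $o(1)$.

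\emph{Crowded sets.} The event for $F$ has probability at most $2^{-|V(F)|}\eul^{2(t+1)\tau k}$. Some $f\in F$ must meet $h$. By (ii), the total cost is at most
\[
\eul^{t+1}D2^{-k}\exp\bigl(2(t+1)\ln^2k-\ln^3k\bigr)=o(1).
\]

\emph{Witnesses.} Single edges contribute at most $\eul Dp^k/(10Q)=\eul/10$. For a tuple $(f,e,v,T)$, condition on $x_v=x$ in the window, which lies in $[\frac13,\frac23]$. The set $e\setminus(f\cup T)$ has at least $k-2\ell-1$ elements, so the conditional probability is at most
\[
x^{k-1}(1-x)^{k-2\ell-1}\le4^{-k}9^{\ell+1}.
\]
At most $2D^2$ ordered pairs $(f,e)$ of intersecting edges have a union that meets $h$. For each pair there are at most $\ell+1$ choices of $v$, and $\sum_Ts^{|T|}\le\sum_{i\le\ell}u^i/i!$. By \eqref{eq:ell}, the tuples have total cost at most
\[
\frac{D^24^{-k}}{Q}\cdot\tau\cdot k^{o(1)}=k^{-\varepsilon+o(1)}.
\]

\emph{The remaining events.} Since $p\le1-p$, we have $\Pr[g\cap B=J]\le(1-p)^k$. By \eqref{eq:p} and \eqref{eq:ell}, the total cost is at most
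\[
\eul D(1-p)^kk^3\sum_{i>\ell}\frac{\gamma^i}{i!}\le k^{-2+o(1)}.
\]
Altogether we obtain $\eul/10+o(1)\le1/2$.
\end{proof}

Every support is a union of at most $2a$ edges, so Claim~\ref{cl:cost1} implies \eqref{eq:KP}. Take the outcome given by Theorem~\ref{thm:weighted}. Events of weight $1$ do not occur, which gives (L1). It also gives (L2), because all labels in $f_c$ are at most $\frac12+\tau$ when $c\in\cC$.

For $c\in\cC$, the weight $\lambda_c$ of its event satisfies
\[
\ln(1/\lambda_c)\le\ln(10k)+\ell\ln k\le\ln^2k-1.
\]
The support of this event contains $V_c$. By \eqref{eq:star}, the occurring events whose support meets $V_c$, including that of $c$, have total weight at most $\ln^2k$. Restricting the sum to witnesses gives (L3). Restricting it to the events $g\cap B=J$ gives (L4). \qed

\section{Proof of Proposition~\ref{prop:flexible}}\label{app:flexible}

Fix labels satisfying (L1)--(L4). We first relate $\cM$ to the witnesses.

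\begin{claim}\label{cl:witness}
For any $S\subseteq B$, every $f\in\cM$ equals $f_c$ for some active $c\in\cC$. Moreover, $|f_c\cap B|\ge k/2$ for all $c\in\cC$.
\end{claim}
\begin{proof}
If $f\subseteq B$, take the single-edge witness. Otherwise, the vertex $v\in f$ with the largest label is the guard of some threatened edge $e$. As $e$ is not irregular, $x_v$ lies in the window. Every other vertex of $e\cap f$ has a smaller label than the guard, so it lies in $B$. Hence $|e\cap f|\le\ell+1$. With $T=(e\cap B)\setminus f\subseteq S$, the tuple $(f,e,v,T)$ is satisfied and active.

For the second statement, all labels in $f_c$ are at most $\frac12+\tau$, and fewer than $k/2$ of them lie in the window.
\end{proof}

\subsection{Covers}

For $c\in\cC$ and $Y\subseteq B$, let
\[
\Lambda_c(Y)=\sum_{c'\in\cC:\,V_{c'}\cap V_c\ne\emptyset}s^{|T_{c'}\setminus Y|}.
\]
This quantity is nondecreasing in $Y$. Put
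\[
N_1=10Q\ln^2k,\qquad N_2=6\cdot2^\ell N_1,\qquad N_3=N_2(1+\ln N_2),\qquad m=\lceil3/\varepsilon\rceil.
\]
Each $N_i$ equals $Qk^{o(1)}$ and is therefore at most $k$. By (L3), $\Lambda_c(\emptyset)\le N_1$.

\begin{definition}[cover]
A \emph{cover} consists of a \emph{center} $c_0\in\cC$, distinct vertices $v_1,\dots,v_m\in B$, and witnesses $c_{i,j}\in\cC$ for $i\le m$, $j\le t$. Let $Y$ be the union of the sets $T_c$ over these $1+mt$ witnesses. We require that:
\begin{itemize}
\item[(a)] for each $i$, the edges of $c_0,c_{i,1},\dots,c_{i,t}$ are distinct and all contain $v_i$;
\item[(b)] no $v_i$ belongs to $Y$;
\item[(c)] $\Lambda_c(Y)\le N_3$ for each of the $1+mt$ witnesses $c$.
\end{itemize}
The \emph{base} of the cover is $Y\cup\{v_1,\dots,v_m\}$.
\end{definition}

The next claim is the only place where the bound on intersections, in the form (L2), is used.

\begin{claim}\label{cl:covers}
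For every $c^*\in\cC$, the sum of $s^{|R|}$ over all covers whose base $R$ meets $V_{c^*}$ is at most $k^{-2+o(1)}$.
\end{claim}
\begin{proof}
In such a cover, some witness $c$ has $V_c\cap V_{c^*}\ne\emptyset$. Fix its position, in one of $1+mt$ ways. List the witnesses starting with this one, then the center if it has not been listed, and then the others. By (b), $s^{|R|}=s^m\prod_cs^{|T_c\setminus Y_c|}$, where the product runs over the list and $Y_c$ is the union of the sets $T$ listed before $c$.

We sum over the witnesses in this order, discarding initial segments that do not extend to a cover. The first witness contributes at most $\Lambda_{c^*}(\emptyset)\le N_1$. By (a), the edge of each later witness $c$ meets the edge of an earlier witness $c'$ in a known position. The sum over $c$ therefore contributes at most $\Lambda_{c'}(Y_c)$. This is at most $N_3$, by (c) and monotonicity.

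Once the witnesses are chosen, (a) and (L2) leave at most $b$ choices for each $v_i$. The whole sum is at most
\[
(1+mt)\,N_1\bigl(N_3^t\,b\,s\bigr)^m.
\]
Finally, $N_3^tbs=Q^t(b/k)k^{o(1)}\le k^{-\varepsilon+o(1)}$, while $N_1\le k$ and $m\varepsilon\ge3$.
\end{proof}

\subsection{Application of the weighted Local Lemma}

Put each vertex of $B$ into $S$ independently with probability $s$. Vertices outside $B$ carry constant variables. We use four types of events.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llllll}
 & for each & event & support & weight & $a$\\\hline
(A) & $c\in\cC$, $T'\subseteq T_c$ & $T'\subseteq S$ & $V_c$ & $s^{|T_c\setminus T'|}/N_2$ & $1$\\
(B) & $c\in\cC$ & $T_c\subseteq S$, $|f_c\cap S|<u/4$ & $V_c$ & $1$ & $1$\\
(C) & cover with base $R$ & $R\subseteq S$ & $R$ & $1$ & $|R|$\\
(D) & $J\in\cJ$, $J\subseteq\bigcup_{c\in\cC}f_c$ & $J\subseteq S$ & $J$ & $k(\beta/u)^{|J|}$ & $|J|$
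\end{tabular}
\end{center}

The weights of type (D) are at most $1$ by \eqref{eq:ell}.

\begin{claim}\label{cl:cost2}
For every $c^*\in\cC$, the events whose support meets $V_{c^*}$ have total cost at most $1$.
\end{claim}
\begin{proof}
A witness $c$ has at most $2^\ell$ events of type (A), each of cost $\eul s^{|T_c|}/N_2$. By (L3), they contribute at most $\eul2^\ell N_1/N_2=\eul/6$ in total.

By Claim~\ref{cl:witness}, $|f_c\cap S|$ is binomial with mean at least $u/2$. By the Chernoff bound, it is below $u/4$ with probability at most $\eul^{-u/16}=k^{-10}$. As $T_c$ is disjoint from $f_c$, type (B) contributes at most $\eul k^{-10}N_1=o(1)$.

A base has $O(\ell)$ elements, so $\eul^{|R|}=k^{o(1)}$. By Claim~\ref{cl:covers}, type (C) contributes $o(1)$.

An event of type (D) has cost $k(\gamma/k)^{|J|}$. By (L4), these contribute at most $1/k$.
\end{proof}

Every support of type (A) or (B) is one of the sets $V_c$. Every vertex in a support of type (C) or (D) lies in one of these sets. Hence Claim~\ref{cl:cost2} implies \eqref{eq:KP}. Let $S$ be given by Theorem~\ref{thm:weighted}. No event of type (B) or (C) occurs.

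Let $c$ be active. Its event of type (A) with $T'=T_c$ occurs and has weight $1/N_2$. By \eqref{eq:star}, the occurring events whose support meets $V_c$ have total weight at most $1+\ln N_2$. For every $c'\in\cC$, the event of type (A) with $T'=T_{c'}\cap S$ occurs and has weight $s^{|T_{c'}\setminus S|}/N_2$. Therefore
\begin{equation}\label{eq:cap}
\Lambda_c(S)\le N_3\qquad\text{for every active }c.
\end{equation}
The same bound, applied to type (D), shows that the sum in (S2) for the edge $f_c$ is at most $(1+\ln N_2)/k\le1$. Together with Claim~\ref{cl:witness}, this proves (S2).

\subsection{Light vertices}

It remains to prove (S1). Let $f\in\cM$, and let $c_0$ be an active witness with $f_{c_0}=f$. Since its event of type (B) does not occur, $|f\cap S|\ge u/4$. Let $U$ be the set of vertices of $f\cap S$ that are not light.

\begin{claim}
$|U|<m(2t\ell+1)$.
\end{claim}
\begin{proof}
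Every $v\in U$ lies in $t$ distinct edges of $\cM$ other than $f$. Choose active witnesses for them, and let $Y_v$ be the union of their sets $T$. Then $|Y_v|\le t\ell$. Since $T_c\cap f_c=\emptyset$ for every witness, $v$ belongs neither to $Y_v$ nor to $T_{c_0}$.

Join $v,w\in U$ if $w\in Y_v$ or $v\in Y_w$. Every subgraph of this graph has average degree at most $2t\ell$, so the graph is $(2t\ell+1)$-colorable. If the claim fails, it has an independent set $\{v_1,\dots,v_m\}$.

These vertices, their chosen witnesses and the center $c_0$ satisfy (a) and (b). All the witnesses are active, so $Y\subseteq S$, and \eqref{eq:cap} gives (c). We have found a cover whose base lies in $S$. This is impossible, because no event of type (C) occurs.
\end{proof}

Since $\ell=o(u)$, the set $f\cap S$ contains at least $u/4-o(u)\ge u/5$ light vertices. This proves (S1) and completes the proof of Proposition~\ref{prop:flexible}. \qed

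\end{document}
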